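\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\begin{center}
{\Large\bf Exact Limits on Radially Excited Charmonium\\ for a Tau-Charm Factory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove inequalities for the masses and $e^+e^-$ couplings of all S-wave quarkonium levels. They hold in a class of nonrelativistic models which includes the Cornell, logarithmic and concave power-law potentials. The squared wavefunction at the origin is a decreasing, convex function of the level energy, and it grows faster than linearly with the quark mass. The level spacings decrease faster than those of a linear potential. This proves three long-standing conjectures for these potentials. We also show that all three are false for general concave potentials, where they were originally proposed. The inequalities give tests of $c\bar c$ assignments which need no fitted potential. For example, a $3\,^3S_1$ state at 4.04 GeV must have $\Gamma_{e^+e^-}>1.15\pm0.06$ keV.
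\end{abstract}

\section{Introduction}

A $1^{--}$ hybrid or charm molecule can be recognized in a scan of R only if one knows what ordinary $c\bar c$ states can look like. Barnes stressed this point in his survey of charmonium physics at a tau-charm factory \cite{Barnes}. He took the $J/\psi$, $\psi(3686)$, $\psi(4040)$ and $\psi(4415)$ as candidates for a radial sequence with slowly shrinking gaps, and pointed out that the $e^+e^-$ couplings above $D\bar D$ threshold are hard to understand. His benchmark was one fitted model \cite{GI}. Recent studies also compare the data with particular models \cite{Bai}, so a discrepancy may only mean that the potential was poorly chosen.

In this paper we replace such benchmarks by inequalities which hold for every radial excitation in a large class of potentials. We discuss the potentials and the status of exact results, the form factor equation on which our proofs rest, $e^+e^-$ couplings, level spacings, and a counterexample for general concave potentials. We then apply the results to the $\psi$ resonances.

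\section{Charmonium Potentials}

The S-wave states of a quark and antiquark of mass $m$ satisfy
\begin{equation}
-\frac1m\,u_n''+V u_n=E_nu_n,\qquad u_n(0)=0,\qquad \int_0^\infty u_n^2\,dr=1,
\end{equation}
with $E_1<E_2<\cdots$. We define
\begin{equation}
w_n=\frac{u_n'(0)^2}{m}=\frac{4\pi}{m}\,|\Psi_n(0)|^2 .
\end{equation}
The Van Royen--Weisskopf formula \cite{VRW} gives $M_n^2\,\Gamma_{e^+e^-}(nS)=Cw_n$, where $M_n$ is the meson mass. The constant $C$ may include any radiative correction which is common to all $n$.

The static potential of lattice gauge theory is increasing and concave \cite{Bachas}. This has motivated three conjectures about increasing concave potentials:
\begin{enumerate}
\item[(A)] $w_n$ decreases with $n$;
\item[(B)] $w_n$ increases with $m$, for every $n$;
\item[(C)] $E_{n+1}-E_n$ decreases with $n$.
\end{enumerate}
Martin proved $w_2<w_1$ in 1977 \cite{Martin77}, and Rosner, Quigg and Thacker proved (B) for $n=1$ \cite{RQT}. For pure powers (B) follows from scaling \cite{QR}. For higher levels there is semiclassical and numerical support \cite{RQT,GR,MRT,Collins}. All three statements are described as unproved by Collins {\it et al.} \cite{Collins}, as are (A) and (C) in Martin's 2007 review \cite{Martin07}. Gupta and S\'anchez-Col\'on \cite{GSC} argued for (A) and (B) at all $n$, but they assumed on physical grounds that the probabilities $\int_0^ru_n^2$ are ordered, and they asked whether a counterexample exists. We know of no earlier proof for all $n$, even for the Cornell potential.

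We call $V$ {\it admissible} if $V\to\infty$ as $r\to\infty$ and
\begin{equation}\label{class}
V'(r)=\sigma+\int_0^\infty s\,\nu(s)\,e^{-sr}\,ds ,
\end{equation}
where $\sigma\ge0$, and $\nu$ is continuously differentiable on $(0,\infty)$ with
\begin{equation}\label{nu}
\nu>0,\qquad \nu'\le0,\qquad \ln\nu\ \hbox{convex},\qquad \int_0^1s\,\nu\,ds<\infty .
\end{equation}
Here $\sigma$ is the string tension, and $\nu(s)$ acts as a Coulomb coefficient which weakens as the momentum $s$ grows. Admissible potentials are increasing and concave, and sums of them are admissible.

The Cornell potential $\sigma r-\kappa/r$ \cite{Cornell} has $\nu=\kappa$. The logarithmic potential \cite{QRlog} has $\nu\propto1/s$. A term $r^p/p$ with $-1\le p<1$ has $\nu=s^{-1-p}/\Gamma(1-p)$, which covers Martin's $r^{0.1}$ potential \cite{Martin80}. The choice $\nu\propto1/\ln(e+s/\Lambda)$ gives a logarithmically running coupling at short distances.

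Let $-a_n$ be the zeros of the Airy function, so that $a_n=2.3381$, $4.0879$, $5.5206$, $6.7867$, $7.9441,\ldots$. Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it In every admissible potential, $w_n$ decreases strictly with $n$ and increases strictly with $m$. For any three levels $i<j<k$,}
\begin{equation}\label{convex}
\frac{w_j-w_i}{E_j-E_i}<\frac{w_k-w_j}{E_k-E_j}<0
\end{equation}
{\it and}
\begin{equation}\label{spacing}
\frac{E_j-E_i}{a_j-a_i}>\frac{E_k-E_j}{a_k-a_j}>\Big(\frac{\sigma^2}{m}\Big)^{1/3}.
\end{equation}

\medskip
The differences $a_{n+1}-a_n$ decrease, by Sturm comparison, so (\ref{spacing}) is stronger than (C). Likewise (\ref{convex}) is stronger than (A), because it also bounds the higher couplings from below. In the limiting case $V=\sigma r$ one has $w_n=\sigma$ and $E_n=(\sigma^2/m)^{1/3}a_n$, and all these inequalities become equalities. The proof occupies the next three sections.

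\section{Form factors and a positivity rule}

Excited wavefunctions are hard to compare because of their nodes. We work instead with the positive, decreasing ``form factor''
\begin{equation}
P(t)=\langle e^{-tr}\rangle=\int_0^\infty u^2e^{-tr}\,dr,\qquad t\ge0 .
\end{equation}

We first collect some estimates. By (\ref{class}) and (\ref{nu}), $V'=O(1+r^{-2})$, so $V$ is at worst Coulombic at the origin. Hence $u=u'(0)r+O(r^2)$, while $u$ and $u'$ decay exponentially at infinity. It follows that $P$ is smooth on $[0,\infty)$, that $P(0)=1$, and that as $t\to\infty$
\begin{equation}\label{asym}
t^3P(t)\to2mw,\qquad P^{(l)}(t)=O(t^{-3-l}).
\end{equation}
Since $s^2\nu(s)\le2\int_0^sx\,\nu(x)\,dx$, we have $s^2\nu\to0$ as $s\to0$. An integration by parts then gives $\int_0^1s^2|\nu'|\,ds<\infty$. These estimates justify the integrations by parts below.

Now let ${\cal E}=u'^2/m+(E-V)u^2$. The radial equation gives
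\[
{\cal E}(0)=w,\qquad {\cal E}'=-V'u^2,\qquad {\cal E}=\frac{(u^2)''}{2m}+2(E-V)u^2 .
\]
Integrating $(e^{-tr}{\cal E})'$ over $r$, we find
\begin{equation}\label{hyper}
w=\Big\langle\Big[V'+2t(E-V)+\frac{t^3}{2m}\Big]e^{-tr}\Big\rangle .
\end{equation}
This is a standard hypervirial relation \cite{Hirsch,QR}. At $t=0$ it is the Fermi--Schwinger rule $w=\langle V'\rangle$.

Fix $r_0>0$ and write $V=c+\sigma r+\int_0^\infty\nu(s)(e^{-sr_0}-e^{-sr})\,ds$. Then (\ref{hyper}) becomes a closed equation for $P$,
\begin{equation}\label{closed}
\cL_{E,m}P(t)=W[P]=w ,
\end{equation}
in which
\begin{align}
\cL_{E,m}F(t)={}&2\sigma tF'(t)+\Big[\sigma+2(E-c)t+\frac{t^3}{2m}\Big]F(t)\nonumber\\
&+\int_0^\infty\nu(s)\big[(s+2t)F(t+s)-2te^{-sr_0}F(t)\big]ds,\label{L}\\
W[F]={}&\sigma F(0)+\int_0^\infty s\,\nu(s)F(s)\,ds .\label{W}
\end{align}
Below, $F$ is always a real linear combination of form factors. The bracket in the integral in (\ref{L}) and its $t$-derivative are then $O(s)$ at small $s$ and $O(s^{-2})$ at large $s$, uniformly for bounded $t\ge0$. We may therefore differentiate under the integral sign.

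\medskip\noindent
{\bf Positivity rule.} {\it If $F(0)=0$ and $\cL_{E,m}F(t)>W[F]$ for all $t>0$, then $W[F]>0$.}

\medskip
To prove this, define $Q(t)=\int_0^ts\nu F\,ds$, so that $Q(0)=0$ and $Q(\infty)=W[F]$. Suppose that $W[F]\le0$. Then $Q$ attains its maximum at a finite point $t_0\ge0$, and $Q(t_0)\ge0$.

Let $K\ge0$ be continuous and nonincreasing on $(t_0,\infty)$, with $KQ'$ integrable. Writing $K(s)=K(\infty)+\int_s^\infty|dK|$ and exchanging the order of integration gives
\begin{equation}\label{abel}
\int_{t_0}^\infty KQ'\,ds=K(\infty)\big[Q(\infty)-Q(t_0)\big]+\int_{t_0}^\infty\big[Q(s)-Q(t_0)\big]\,|dK(s)| .
\end{equation}
Both brackets are nonpositive.

First suppose $t_0>0$. Then $F(t_0)=0$ and $F'(t_0)\le0$, and (\ref{L}) reduces to
\[
\cL_{E,m}F(t_0)=2\sigma t_0F'(t_0)+\int_{t_0}^\infty KQ'\,ds,\qquad
K(s)=\Big(1+\frac{t_0}{s}\Big)\frac{\nu(s-t_0)}{\nu(s)} .
\]
This $K$ is nonincreasing because $\ln\nu$ is convex, and $K\ge1$ because $\nu'\le0$. Hence (\ref{abel}) gives
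\[
\cL_{E,m}F(t_0)\le Q(\infty)-Q(t_0)\le W[F],
\]
contrary to the hypothesis.

Next suppose $t_0=0$. Then $Q\le0$ everywhere, so $F'(0)\le0$. Since $\cL_{E,m}F(0)=W[F]$, the hypothesis requires $(\cL_{E,m}F)'(0)\ge0$. Differentiating (\ref{L}) and integrating by parts, we have
\begin{align*}
(\cL_{E,m}F)'(0)&=3\sigma F'(0)+\int_0^\infty\nu\,(2F+sF')\,ds\\
&=3\sigma F'(0)+\int_0^\infty\Big(\frac1s-\frac{\nu'}{\nu}\Big)Q'\,ds .
\end{align*}
The weight $1/s-\nu'/\nu$ is positive and strictly decreasing. The hypothesis excludes $F\equiv0$, so $Q\not\equiv0$. By (\ref{abel}) the last integral is strictly negative. This is again a contradiction, and the rule is proved.

\section{$e^+e^-$ couplings}

{\it Dependence on $n$ and $m$.} Take any two S-wave states $a$ and $b$ in the same potential, with $E_b>E_a$ and quark masses $m_b\le m_a$. The difference $F=P_a-P_b$ vanishes at $t=0$, and (\ref{closed}) gives
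\[
\cL_{E_a,m_a}F-W[F]=\Big[2t(E_b-E_a)+\frac{t^3}{2}\Big(\frac1{m_b}-\frac1{m_a}\Big)\Big]P_b>0 .
\]
The positivity rule yields
\begin{equation}\label{mono}
w_a>w_b .
\end{equation}
At equal masses this is (A). It also contains (B), because each $E_n$ decreases strictly with $m$. From now on $m$ is fixed.

\medskip
{\it Ordering of form factors.} We next show that
\begin{equation}\label{order}
P_k(t)<P_i(t)\qquad\hbox{for }i<k\hbox{ and all }t>0 .
\end{equation}
This is a Laplace-transformed version of the ordering assumed in \cite{GSC}.

The ratio $P_k/P_i$ equals 1 at $t=0$. By (\ref{asym}) and (\ref{mono}) it tends to $w_k/w_i<1$ at infinity. If (\ref{order}) failed, the ratio would therefore attain a maximum $\rho\ge1$ at some $t>0$. The function $F=\rho P_i-P_k$ would be nonnegative everywhere, with $F(t)=F'(t)=0$ and $F''(t)\ge0$ at that point.

By (\ref{closed}), $\cL_{E_i,m}F-W[F]=2t(E_k-E_i)P_k$ identically in $t$. We apply $t\,d/dt-1$ and evaluate at the maximum, which gives
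\begin{align*}
2t^2(E_k-E_i)P_k'(t)={}&2\sigma t^2F''(t)+W[F]\\
&+\int_0^\infty\nu(s)\big[t(s+2t)F'(t+s)-sF(t+s)\big]ds .
\end{align*}
Now integrate the $F'$ term by parts, using $F(t+s)=O(s^2)$, and split the integral in $W[F]$ at $t$. The right side becomes
\begin{align*}
&2\sigma t^2F''(t)+\sigma F(0)+\int_0^ts\nu F\,ds\\
&\quad+\int_0^\infty\Big\{t(s+2t)|\nu'(s)|-(s+t)\big[\nu(s)-\nu(s+t)\big]\Big\}F(t+s)\,ds .
\end{align*}
A log-convex function is convex, so $\nu(s)-\nu(s+t)\le t|\nu'(s)|$. The expression in braces is thus at least $t^2|\nu'(s)|$, and every term on the right is nonnegative. The left side is negative because $P_k'<0$. This contradiction proves (\ref{order}).

\medskip
{\it Convexity.} For $i<j<k$, choose $0<x<1$ such that $E_j=xE_i+(1-x)E_k$, and set
\[
F=xP_i+(1-x)P_k-P_j .
\]
Then $F(0)=0$, and (\ref{closed}) and (\ref{order}) give
\[
\cL_{E_j,m}F-W[F]=2t\,x(1-x)(E_k-E_i)\,(P_i-P_k)>0 .
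\]
The positivity rule now yields $w_j<xw_i+(1-x)w_k$. Together with (\ref{mono}), this is (\ref{convex}).

\section{Level spacings}

The spacings follow from the couplings by translating the potential. For $z\ge0$ let $V_z(r)=V(r+z)$. This replaces $\nu(s)$ by $\nu(s)e^{-sz}$, so $V_z$ is again admissible. For $z>0$ the Feynman--Hellmann theorem gives
\[
\frac{dE_n}{dz}=\langle V_z'\rangle=w_n(z).
\]
The levels are also continuous at $z=0$. Indeed $0\le V_z-V\le zV'$, so the min-max principle gives $0\le E_n(z)-E_n(0)\le z\sum_{l\le n}w_l(0)$.

Applying (\ref{convex}) to $V_z$, we obtain
\begin{align}
\frac{d}{dz}(E_k-E_j)&=w_k-w_j<0,\label{flow1}\\
\frac{d}{dz}\ln\frac{E_k-E_j}{E_j-E_i}&=\frac{w_k-w_j}{E_k-E_j}-\frac{w_j-w_i}{E_j-E_i}>0 .\label{flow2}
\end{align}
At large $z$ the potential becomes linear, since $\sigma r\le V_z(r)-V(z)\le V'(z)\,r$ and $V'(z)\to\sigma$. By min-max,
\[
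E_n(z)-V(z)\to(\sigma^2/m)^{1/3}a_n .
\]
According to (\ref{flow1}), each gap at $z=0$ exceeds its limit. This is the second inequality in (\ref{spacing}).

If $\sigma>0$, the ratio in (\ref{flow2}) increases strictly to $(a_k-a_j)/(a_j-a_i)$, which is the first inequality. If $\sigma=0$, we apply this result to $V_z+\epsilon r$ and let $\epsilon\to0$, again using min-max. The ratio is then at most the Airy value for every $z$. Since it increases strictly with $z$, it is strictly smaller at $z=0$. This completes the proof of the Theorem.

\section{Concave potentials: a counterexample}

Some condition beyond concavity is necessary. Set $m=1$ and $y=r-L$, and consider
\begin{equation}\label{kink}
V=\lambda y\quad(y\le0),\qquad V=y\quad(y\ge0).
\end{equation}
This is increasing and concave for $\lambda>1$. We show that {\it for every $\lambda>1$ and all sufficiently large $L$, it violates each of (A), (B) and (C).}

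We use the standard modulus and phase of the Airy functions \cite{DLMF}. The function
\[
B(\zeta)=\Ai^2(\zeta)+\Bi^2(\zeta)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{\zeta t-t^3/12}\,dt
\]
has $B'>0$. One can write $\Ai(-Z)=\sqrt B\sin\theta(Z)$ and $\Bi(-Z)=\sqrt B\cos\theta(Z)$, with $\theta'(Z)=1/(\pi B(-Z))$. Thus $\theta'$ is increasing, and at large $Z$ one has $\theta'\sim Z^{1/2}$ and $\theta''=O(Z^{-1/2})$.

At energy $E$ the decaying solution is $f=\Ai(y-E)$ for $y\ge0$. It continues to $y\le0$ as
\[
f=A\,[\cos\delta\,\Ai(\zeta)+\sin\delta\,\Bi(\zeta)],\qquad \zeta=\lambda^{1/3}y-\lambda^{-2/3}E .
\]
Here $A(E)>0$ and $\delta(E)$ are smooth and independent of $L$. The levels are determined by
\begin{equation}\label{quant}
\Phi(E)\equiv\theta(Z)+\delta(E)\in\pi\mathbb Z,\qquad Z=\lambda^{1/3}L+\lambda^{-2/3}E .
\end{equation}
Since $w_n=\langle V'\rangle=-dE_n/dL$, differentiation of (\ref{quant}) gives
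\begin{equation}\label{wkink}
\frac{\lambda}{w_n}=1+\lambda^{2/3}\,\frac{\delta'(E_n)}{\theta'(Z_n)} .
\end{equation}

To find $\delta'$, let $N(E)=\int_{-E}^\infty\Ai^2=\Ai'(-E)^2+E\,\Ai(-E)^2$. Evaluating $f\,\partial_E\partial_yf-\partial_yf\,\partial_Ef$ on both sides of $y=0$ gives $N=\lambda^{1/3}A^2\delta'/\pi+N/\lambda$. Therefore
\begin{equation}\label{dprime}
\delta'=\pi(\lambda-1)\lambda^{-4/3}\,N/A^2>0 .
\end{equation}
With $g=\Ai(-E)$ and $h=\lambda^{-1/3}\Ai'(-E)$, matching at $y=0$ also gives
\[
A^2=\pi^2\big[g^2(\Ai'^2+\Bi'^2)-ghB'+h^2B\big],
\]
where $\Ai'$, $\Bi'$, $B$ and $B'$ are evaluated at $\zeta=-\lambda^{-2/3}E$.

At $E=a_1$ we have $g=0$, $dg/dE=-\lambda^{1/3}h\neq0$, $dh/dE=0$ and $N'=0$. Hence at this energy
\[
\frac{dA^2}{dE}=\pi^2h^2B'\,(\lambda^{1/3}-\lambda^{-2/3})>0 .
\]
By (\ref{dprime}), $\delta''(a_1)<0$. There is thus a closed interval $I$ about $a_1$, independent of $L$, on which $\delta''\le-\eta$ for some $\eta>0$.

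The number of levels in $I$ tends to infinity with $L$, because $\Phi'\to\infty$. On $I$ the ratio $\delta'/\theta'$ decreases with $E$. By (\ref{wkink}) the couplings $w_n$ of these levels {\it increase} with $n$, contrary to (A).

For large $L$ we also have $\Phi''=\delta''+O(L^{-1/2})<0$ on $I$. The spacings of these levels therefore {\it increase}, contrary to (C).

Finally, follow one of these levels as $L$ varies. Since $1\le w_n\le\lambda$, the derivative $dZ_n/dL$ is bounded, and
\[
\frac{d}{dL}\frac{\delta'}{\theta'}=-\frac{w_n\delta''}{\theta'}+O(L^{-3/2})>0
\]
for large $L$. So $w_n$ decreases with $L$. Rescaling $r$ shows that $w_n(m,L)=w_n(1,m^{1/3}L)$, so $w_n$ {\it decreases} with $m$, contrary to (B).

Each violation is a strict inequality among finitely many values of $E_n$ and $\langle V'\rangle_n$. It therefore survives if we round the corner slightly and add a small term $-\epsilon e^{-r}$, which makes $V$ smooth and strictly concave.

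\section{The $\psi$ resonances: $c\bar c$ versus additional states}

We take masses and widths from \cite{PDG}. The statements below concern admissible nonrelativistic models, with the contact hyperfine interaction treated to first order. That interaction shifts $M_n$ by a multiple of $w_n$. The shift cancels when the first inequality in (\ref{convex}) is cross-multiplied, so triplet masses may be used there.

The narrow $\Upsilon$ states provide a check. The two successive slopes of $M^2\Gamma_{e^+e^-}$ against $M$ are $-104$ and $-42$ keV\,GeV, in the order required by (\ref{convex}). The ratio of the two gaps is 0.59, below the limit of 0.819 set by (\ref{spacing}).

\medskip
{\it Couplings.} The $J/\psi$ and $\psi(3686)$ have $\Gamma_{e^+e^-}=5.53\pm0.10$ keV and $2.33\pm0.04$ keV. For any higher $^3S_1$ state of mass $M$ (in GeV), (\ref{convex}) gives
\begin{equation}\label{window}
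31.7-36.3\,(M-3.686)<M^2\,\Gamma_{e^+e^-}/{\rm keV}<31.7 .
\end{equation}
At $M=4.040$ the lower limit is
\begin{equation}
\Gamma_{e^+e^-}>1.15\pm0.06\ {\rm keV}.
\end{equation}
The tabulated width of the $\psi(4040)$ is $0.86\pm0.07$ keV, about three standard deviations lower. If this value is correct, no choice of admissible potential or quark mass describes the $\psi(4040)$ as a pure $^3S_1$ state.

The measurement is ambiguous, however. Mo, Yuan and Wang \cite{Mo} found four equally good fits to R, with central values of 0.66, 0.72, 1.28 and 1.41 keV. Our limit falls between the second and third of these, so resolving the ambiguity would test the assignment.

One can also bound the mixing which would be needed. Suppose the $\psi(4040)$ and the $\psi(4160)$, at 4.191 GeV, are orthogonal $3S$--$2D$ mixtures with angle $\phi$, and neglect the direct D-wave coupling. The unmixed $3S$ mass is then $4.040+0.151\sin^2\phi$ GeV. With the tabulated width, (\ref{window}) becomes $14.0>\cos^2\phi\,(18.8-5.5\sin^2\phi)$, or
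\[
|\phi|>27^\circ\pm5^\circ .
\]
The angle of $35^\circ$ fitted in \cite{Badalian} satisfies this limit. Angles of $7^\circ$--$10^\circ$, as obtained from meson loops in \cite{Man}, would not suffice by themselves.

\medskip
{\it Masses.} The spin-averaged $1S$ and $2S$ masses are 3.069 and 3.674 GeV. Equation (\ref{spacing}) confines the next spin-averaged levels to the following ranges, rounded outward:
\begin{center}
\begin{tabular}{ccc}
\hline
level & lower limit (GeV) & upper limit (GeV)\\
\hline
$3S$ & 4.04 & 4.17\\
$4S$ & 4.37 & 4.61\\
$5S$ & 4.67 & 5.01\\
\hline
\end{tabular}
\end{center}
The upper limits involve no model parameters. The lower limits assume $\sigma\ge0.18$ GeV$^2$ and $m_c\le1.84$ GeV. By (\ref{mono}), the triplets lie above the spin averages by less than the $2S$ shift of 12 MeV.

The $\psi(3686)$, $\psi(4040)$ and $\psi(4415)$ have gaps of 354 and 375 MeV. The ratio of these gaps exceeds unity even after the hyperfine correction, whereas (\ref{spacing}) allows at most 0.884. These three states therefore cannot be the unmixed $2S$, $3S$ and $4S$ levels. The anomaly was noted earlier on the basis of conjecture (C) \cite{Licht,Collins}. For admissible potentials the conclusion no longer rests on a conjecture.

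\medskip
{\it Counting states.} Baumgartner, Grosse and Martin \cite{BGM} proved that the $nD$ level lies above the $(n+1)S$ level whenever $V'/r$ is strictly decreasing, as it is here. Apart from D-wave fine structure, the table then allows at most five $1^{--}$ $c\bar c$ levels below 4.37 GeV: $1S$, $2S$, $1D$, $3S$ and $2D$. Six vectors are established well below this mass, namely the $J/\psi$, $\psi(3686)$, $\psi(3770)$, $\psi(4040)$, $\psi(4160)$ and $\psi(4230)$. This excess is familiar from individual models. We now see that no admissible potential with the stated $\sigma$ and $m_c$ removes it.

\medskip
A violation of these limits does not by itself establish a hybrid or a molecule. The Theorem does not cover relativistic kinematics as used in \cite{GI}, open-charm channels, or screened potentials \cite{Bai}. All of these may matter above threshold, and the errors quoted here are experimental only. We also make no claim for potentials outside (\ref{class}) and (\ref{nu}), such as Richardson's \cite{Rich}.

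\section{Summary and Conclusions}

We have derived exact restrictions on the whole tower of S-wave quarkonium states. The results, and the measurements they suggest, are as follows:

\vskip0.4cm\noindent
1) {\it Electromagnetic couplings.} In an admissible potential $|\Psi_n(0)|^2$ is decreasing and convex in $E_n$, and $|\Psi_n(0)|^2/m$ increases with $m$. The two narrow $\psi$ states thus bound the $e^+e^-$ widths of the higher $^3S_1$ states. An unambiguous determination of $\Gamma_{e^+e^-}(\psi(4040))$ at a tau-charm factory would be especially useful.

\vskip0.4cm\noindent
2) {\it Spectroscopy above $D\bar D$ threshold.} Each S-wave gap exceeds its value in the linear potential with the same string tension, and each ratio of a gap to the preceding one is smaller than in that potential. This limits the number of $c\bar c$ levels which can form the background to a hybrid search near 4.2 GeV.

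\vskip0.4cm\noindent
3) {\it The role of concavity.} Conjectures (A), (B) and (C) hold for all admissible potentials and fail for general concave ones. Our counterexample involves highly excited levels, so it remains open whether concavity alone suffices for the first few.

\end{document}
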